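\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\IR}{\mathbb R}
\newcommand{\IC}{\mathbb C}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Mc}{\mathcal M}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\fp}{\mathfrak p}
\newcommand{\dis}{D_{K/k}}
\newcommand{\Nk}{N_{k/\IQ}}
\newcommand{\bsigma}{\boldsymbol{\sigma}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\ord}{ord}

\title[Norm one elements in CM-fields]{A short proof of effective equidistribution for norm one elements in CM-fields}
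\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a CM-field $K$ let $\Sc_K$ be the group of elements all of whose conjugates lie on the unit circle. Akhtari, Vaaler and Widmer counted the elements of $\Sc_K$ of bounded Weil height with conjugates in prescribed arcs, and obtained a power saving error term that is uniform in the arcs.

We give a short proof of their theorem, with the same error term. The units are handled by averaging, and a double count of ambiguous ideals reduces the sieve to a single M\"obius inversion. No counting theorem is quoted and no boundary is parametrised. We also correct a power of $2$ in the leading constant of their preprint.
\end{abstract}

\maketitle

\section{Introduction}
Let $K$ be a CM-field of degree $2N$, that is, a totally complex quadratic extension of a totally real field $k$. From each pair of complex conjugate embeddings of $K$ we pick one, and we call these $\sigma_1,\ldots,\sigma_N$. This note is about the group
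\[
\Sc_K=\{\alpha\in K^\times;\ |\sigma_n(\alpha)|=1 \text{ for } 1\leq n\leq N\},
\]
which is also the kernel of the norm map from $K^\times$ to $k^\times$.

Arguments of complex numbers are taken in $[0,2\pi)$. Let $\Ic=\Ic_1\times\cdots\times\Ic_N$ be a product of subintervals of $[0,2\pi)$, of volume $|\Ic|$, and let $H(\cdot)$ be the absolute multiplicative Weil height. We put
\begin{align*}
\Sc_K(\Ic)&=\{\alpha\in\Sc_K;\ \arg(\sigma_n(\alpha))\in\Ic_n \text{ for } 1\leq n\leq N\},\\
\Sc_K(\Ic,\Hc)&=\{\alpha\in\Sc_K(\Ic);\ H(\alpha)\leq\Hc\}.
\end{align*}
Let $h_k$, $R_k$ and $\zeta_k$ be the class number, the regulator and the zeta function of $k$, and let $\omega_k=2$ be its number of roots of unity. Write $\dis$ for the relative discriminant, so that the absolute discriminants satisfy $|\Delta_K|=\Delta_k^2\Nk(\dis)$. With $P$ always denoting a non-zero prime ideal of $\Oc_k$, we define
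\begin{equation}\label{def:AK}
A_K=\left(\prod_{P|\dis}\frac{2\Nk(P)}{\Nk(P)+1}\right)\frac{2^{N-1}h_kR_k}{\omega_k\zeta_k(2)\sqrt{|\Delta_K|}}.
\end{equation}
Our aim is a simple proof of the following result of Akhtari, Vaaler and Widmer \cite[Theorem 1.1]{AVW}.

\begin{theorem}\label{thm:main}
For each CM-field $K$ of degree $2N$ there is a constant $C_K>0$ such that, for all $\Ic$ as above and all $\Hc\geq2$,
\[
\left|\#\Sc_K(\Ic,\Hc)-A_K|\Ic|\Hc^{2N}\right|\leq C_K\Hc^{2N-1}\Lc.
\]
Here $\Lc=\log\Hc$ for $N=1$, and $\Lc=1$ for $N\geq2$.
\end{theorem}

The factor $2^{N-1}$ in \eqref{def:AK} is absent from the constant stated in \cite{AVW}.\footnote{All references to \cite{AVW} are to the arXiv version of July 2025. We have not compared its constant with that of the journal version.} It is needed if $R_k$ has its usual meaning, as we confirm independently in Section \ref{sec:constant}.

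As in \cite[Corollary 1.1]{AVW}, comparison with the case $\Ic=[0,2\pi)^N$ shows that the elements of $\Sc_K$ of height at most $\Hc$ have discrepancy $O_K(\Lc/\Hc)$. Equidistribution without a rate had been obtained for $N=1$ by Petersen and Sinclair \cite[Theorem 2.1]{PS}, by means of Hecke $L$-functions. Recently Di \cite{Di} used spectral methods to obtain power savings in the related problem for subspaces of bounded height over a number field.

The proof in \cite[Sections 4--8]{AVW} constructs an exact fundamental domain for $K^\times/k^\times$, and sieves it separately at the ramified and at the unramified primes. The sieve produces infinitely many lattices. These are treated with a counting theorem of Widmer \cite{W18} that is uniform in the lattice, together with Lipschitz parametrisations of the boundary due to Masser and Vaaler \cite{MV} and Widmer \cite{W10}.

Like \cite{PS} and \cite{AVW} we start from Hilbert's Theorem 90, and like \cite{AVW} we end up counting lattice points. Two changes remove the machinery in between. Firstly, we do not select a reduced representative in each coset of $k^\times$. We count, in two ways, all pairs consisting of an element and an ambiguous ideal containing it. This treats split, inert and ramified primes alike, and involves only finitely many lattices. Secondly, we do not count in a fundamental domain for the units, but average over regions that are defined by a few polynomial inequalities and do not depend on $K$. Lattice points in such a region can be counted one coordinate at a time. Beyond basic ideal theory and the Euler product for $\zeta_k$, we use only the finiteness of the class number, Dirichlet's unit theorem, and the determinant of an ideal lattice (see \cite{Lang}).

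The individual devices are known. Lemma \ref{lem:count} is a weak form of Davenport's lemma \cite{Dav}, proved here in full. Integration over the units goes back to Hecke \cite{Hecke}, and its combination with Davenport's lemma is an abelian instance of Bhargava's averaging method \cite{Bh}. Counting in fixed ideals first and inverting afterwards follows Schanuel \cite{Sch}, and our choice of exponent for $N=1$ is Rankin's trick.

The note is organised as follows. Section \ref{sec:prelim} collects the facts we need on heights and ambiguous ideals. Lattice points are counted in Section \ref{sec:lattice}, and orbits under the units in Section \ref{sec:units}. The double count and the proof of Theorem \ref{thm:main} are in Section \ref{sec:proof}. The last section concerns the factor $2^{N-1}$ and is not part of the proof.

\section{Preliminaries}\label{sec:prelim}
Let $\beta\mapsto\bar\beta$ be the non-trivial automorphism of $K/k$, and write $K=k(\delta)$ with $\bar\delta=-\delta$. Each $\sigma_n(\delta)$ is non-real and has a real square, so it is purely imaginary. Hence $\sigma_n(\bar\beta)=\overline{\sigma_n(\beta)}$ for all $\beta\in K$, and $\Sc_K=\{\alpha\in K;\ \alpha\bar\alpha=1\}$. The homomorphism
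\[
\psi:K^\times\to\Sc_K,\qquad \psi(\beta)=\beta/\bar\beta,
\]
has kernel $k^\times$. It is surjective (Hilbert's Theorem 90), since $-1=\psi(\delta)$ and $\alpha=\psi(1+\alpha)$ for every other $\alpha\in\Sc_K$.

By an ideal we mean a non-zero fractional ideal. We write $\|\fA\|$ for the absolute norm of an ideal $\fA$ of $K$, and $(\beta,\gamma)$ for $\beta\Oc_K+\gamma\Oc_K$. For $\beta\in K^\times$ we put $\|\beta\|=\|\beta\Oc_K\|=\prod_n|\sigma_n(\beta)|^2$. Only the finite places contribute to the height of $\psi(\beta)$, and so
\begin{equation}\label{eq:height}
H(\psi(\beta))^{2N}=\prod_{\fp}\|\fp\|^{-\min\{0,\ord_\fp\psi(\beta)\}}
=\frac{1}{\|(1,\beta/\bar\beta)\|}=\frac{\|\beta\|}{\|(\beta,\bar\beta)\|}.
\end{equation}

An ideal $\fA$ of $K$ is called \emph{ambiguous} if $\overline{\fA}=\fA$. Let $\Gc$ be the group of ambiguous ideals, and $\Gc^+$ the monoid of integral ones. An ideal is ambiguous exactly when conjugate primes occur in it with equal exponents. Thus the group $\Gc$ and the monoid $\Gc^+$ are freely generated by the ideals
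\[
\fQ_P=\prod_{\fp|P}\fp.
\]
Let $\mu$ be the M\"obius function of $\Gc^+$; it equals $(-1)^j$ on a product of $j$ distinct ideals $\fQ_P$, and $0$ elsewhere. Let $t$ be the number of primes dividing $\dis$.

\begin{lemma}\label{lem:amb}
The subgroup $\{\xi\Oc_K;\ \xi\in k^\times\}$ has index $2^th_k$ in $\Gc$. Moreover, for $s>1/2$,
\[
Z(s):=\sum_{\fD\in\Gc^+}\|\fD\|^{-s}=\zeta_k(2s)\prod_{P|\dis}\left(1+\Nk(P)^{-s}\right),
\]
and $\sum_{\fD\in\Gc^+}\mu(\fD)\|\fD\|^{-s}=1/Z(s)$.
\end{lemma}
\begin{proof}
We have $P\Oc_K=\fQ_P^2$ if $P|\dis$, and $P\Oc_K=\fQ_P$ otherwise. So the ideal group of $k$ embeds in $\Gc$ with index $2^t$, which gives the first claim. Also $\|\fQ_P\|$ equals $\Nk(P)$ in the first case and $\Nk(P)^2$ in the second. The other claims now follow from $Z(s)=\prod_P(1-\|\fQ_P\|^{-s})^{-1}$.
\end{proof}

\section{Lattice point counting}\label{sec:lattice}
In this section a single point is regarded as an interval.

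\begin{lemma}\label{lem:count}
Suppose that the Borel set $B\subseteq[-L,L]^d$ meets every line in a union of at most $m$ intervals. Then
\[
\left|\#(\IZ^d\cap B)-\Vol B\right|\leq dm(2L+1)^{d-1}.
\]
\end{lemma}
\begin{proof}
Let $\nu_j$ be the product of Lebesgue measure in the first $j$ coordinates and counting measure on $\IZ$ in the others. Then $\nu_0(B)=\#(\IZ^d\cap B)$ and $\nu_d(B)=\Vol B$. To compare $\nu_{j-1}(B)$ with $\nu_j(B)$, integrate over the $j$-th coordinate first. The length of an interval and the number of integers in it differ by at most $1$, so the two inner integrals differ by at most $m$. Each remaining coordinate ranges over $[-L,L]$, which has mass at most $2L+1$ for either measure. Hence $|\nu_j(B)-\nu_{j-1}(B)|\leq m(2L+1)^{d-1}$, and we sum over $j$.
\end{proof}

For $u\in\IR^{N-1}$ let $B_u$ be the set of all $x\in(\IC^\times)^N$ such that
\begin{itemize}
\item[(a)] $\arg(x_n/\bar x_n)\in\Ic_n$ for $1\leq n\leq N$,
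\item[(b)] $|x_1\cdots x_N|\leq1$,
\item[(c)] $e^{u_n}\leq|x_n|\leq e^{u_n+1}$ for $1\leq n<N$.
\end{itemize}
If $N=1$ then (c) is void, and $\IR^{N-1}$ is a point of volume $1$. From now on all implied constants may depend on $K$ and on the indicated parameters, but never on $\Ic$.

\begin{lemma}\label{lem:region}
Let $\Lambda$ be a lattice of full rank in $\IC^N=\IR^{2N}$, and let $F\subseteq\IR^{N-1}$ be bounded. For $u\in F$ and $T\geq1$ we have
\[
\#(\Lambda\cap TB_u)=\frac{|\Ic|T^{2N}}{2\det\Lambda}+O_{\Lambda,F}(T^{2N-1}).
\]
\end{lemma}
\begin{proof}
Condition (a) says that $x_n$ lies in one of the two disjoint convex sectors $\pm\{re^{i\theta/2};\ r>0,\ \theta\in\Ic_n\}$, whose angles add up to $|\Ic_n|$. For fixed $x_1,\ldots,x_{N-1}$, the admissible $x_N$ therefore fill an area of $\frac12|\Ic_N||x_1\cdots x_{N-1}|^{-2}$. Polar coordinates give
\[
\Vol B_u=\frac{|\Ic_N|}{2}\prod_{n<N}\left(|\Ic_n|\int_{e^{u_n}}^{e^{u_n+1}}\frac{dr}{r}\right)=\frac{|\Ic|}{2}.
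\]

Now restrict the conditions to a real line in $\IC^N$. Each of the $2N$ sectors cuts out an interval, possibly empty. After squaring, (b) is a polynomial inequality of degree at most $2N$, and (c) consists of $2N-2$ inequalities of degree at most $2$. So fewer than $10N$ points divide the line into open intervals on each of which membership in $B_u$ is constant. Thus $B_u$ meets every line in at most $20N$ intervals, and so does its image under any invertible linear map.

Finally, (b) and (c) give $|x_N|\leq e^{-u_1-\cdots-u_{N-1}}$, so the sets $B_u$ with $u\in F$ are uniformly bounded. Choose a real linear map $\phi$ with $\phi(\Lambda)=\IZ^{2N}$, and apply Lemma \ref{lem:count} to $\phi(TB_u)$ with $m=20N$ and $L=O_{\Lambda,F}(T)$.
\end{proof}

\section{Averaging over the units}\label{sec:units}
For an ideal $\fA$ of $K$ and $X>0$ let
\[
\Mc(\fA,X)=\{\beta\in\fA\setminus\{0\};\ \psi(\beta)\in\Sc_K(\Ic),\ \|\beta\|\leq X\|\fA\|\}.
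\]
The group $\Oc_k^\times$ acts freely on this set by multiplication. We write $M(\fA,X)$ for the number of orbits.

\begin{lemma}\label{lem:orbits}
If $\fA$ is integral and $X\geq1$ then
\[
M(\fA,X)=\frac{2^{N-2}R_k|\Ic|}{\sqrt{|\Delta_K|}}X+O_{\fA}\left(X^{1-1/(2N)}\right).
\]
\end{lemma}
\begin{proof}
Put $\bsigma(\beta)=(\sigma_n(\beta))_{n\leq N}$ and $l(\beta)=(\log|\sigma_n(\beta)|)_{n<N}$. By Dirichlet's unit theorem and the definition of the regulator, $l$ maps $\Oc_k^\times$ onto a lattice of determinant $R_k$ in $\IR^{N-1}$, with kernel $\{\pm1\}$. Let $F$ be a half-open period parallelepiped of this lattice, and let $T=(X\|\fA\|)^{1/(2N)}$.

An element $\beta\in\fA$ satisfies $\bsigma(\beta)\in TB_u$ if and only if $\beta\in\Mc(\fA,X)$ and $u$ lies in the unit cube
\[
Q_\beta=l(\beta)-[\log T,\log T+1]^{N-1}.
\]
As $\varepsilon$ runs over $\Oc_k^\times$, the sets $F-l(\varepsilon)$ cover $\IR^{N-1}$ exactly twice. Since $Q_{\varepsilon\beta}=Q_\beta+l(\varepsilon)$, it follows that
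\[
\sum_{\varepsilon\in\Oc_k^\times}\Vol(F\cap Q_{\varepsilon\beta})
=\sum_{\varepsilon\in\Oc_k^\times}\Vol\bigl((F-l(\varepsilon))\cap Q_\beta\bigr)=2.
\]
Summing over the orbits we obtain
\[
2M(\fA,X)=\sum_{\beta\in\Mc(\fA,X)}\Vol(F\cap Q_\beta)=\int_F\#\bigl(\bsigma(\fA)\cap TB_u\bigr)\,du.
\]
Now apply Lemma \ref{lem:region} to the integrand, and use $\det\bsigma(\fA)=2^{-N}\|\fA\|\sqrt{|\Delta_K|}$ and $\Vol F=R_k$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
By Lemma \ref{lem:amb} we can fix a set $\Rc$ of $2^th_k$ integral ideals representing $\Gc$ modulo multiplication by $k^\times$. For $X>0$ we put
\[
M(X)=\sum_{\fA\in\Rc}M(\fA,X),\qquad
S(X)=\#\{\alpha\in\Sc_K(\Ic);\ H(\alpha)^{2N}\leq X\}.
\]
Both functions vanish for $X<1$.

\begin{lemma}\label{lem:double}
For all $X>0$ we have
\[
M(X)=\sum_{\fD\in\Gc^+}S\left(\frac{X}{\|\fD\|}\right).
\]
\end{lemma}
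\begin{proof}
Consider the pairs consisting of an ideal $\fA\in\Gc$ and an element $\beta\in\Mc(\fA,X)$. The group $k^\times$ acts on them by multiplying both entries, and we count the orbits in two ways.

We can move $\fA$ to a unique member of $\Rc$, and the stabiliser of that ideal is $\Oc_k^\times$. So there are $M(X)$ orbits.

Alternatively, fix one $\beta$ with $\psi(\beta)=\alpha$ for each $\alpha\in\Sc_K(\Ic)$. Since $\ker\psi=k^\times$, every orbit contains exactly one pair whose element is one of these $\beta$. An ambiguous ideal contains $\beta$ if and only if it contains the ambiguous ideal $(\beta,\bar\beta)$. The ideals $\fA\in\Gc$ containing $\beta$ are therefore the ideals $(\beta,\bar\beta)\fD^{-1}$ with $\fD\in\Gc^+$. By \eqref{eq:height}, the condition $\|\beta\|\leq X\|\fA\|$ then reads $H(\alpha)^{2N}\leq X/\|\fD\|$. So each $\fD$ accounts for $S(X/\|\fD\|)$ orbits.
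\end{proof}

Let $c=2^{t+N-2}h_kR_k|\Ic|/\sqrt{|\Delta_K|}$. There is a constant $C$, depending only on $K$, such that
\begin{equation}\label{eq:M}
|M(X)-cX|\leq CX^s\qquad\text{for all } X>0 \text{ and } 1-\tfrac{1}{2N}\leq s\leq1.
\end{equation}
For $X\geq1$ this follows by summing Lemma \ref{lem:orbits} over $\Rc$. For $X<1$ it holds because $M(X)=0$, $X\leq X^s$ and $|\Ic|\leq(2\pi)^N$.

M\"obius inversion in $\Gc^+$ turns Lemma \ref{lem:double} into
\[
S(X)=\sum_{\fD\in\Gc^+}\mu(\fD)M\left(\frac{X}{\|\fD\|}\right);
\]
in both identities only finitely many terms are non-zero. We insert \eqref{eq:M} for every $\fD$ and use Lemma \ref{lem:amb}, which also shows that $c/Z(1)=A_K|\Ic|$. Taking $X=\Hc^{2N}$ we get
\[
\left|\#\Sc_K(\Ic,\Hc)-A_K|\Ic|\Hc^{2N}\right|\leq CZ(s)\Hc^{2Ns}
\]
for every $s>1/2$ allowed in \eqref{eq:M}.

If $N\geq2$ we take $s=1-1/(2N)$, and the bound is $O(\Hc^{2N-1})$. If $N=1$ we take $2s=1+1/(2\log\Hc)$, which is allowed as $\Hc\geq2$. Then $\Hc^{2s}=\sqrt e\,\Hc$ and $Z(s)\leq2^t\zeta(2s)\leq2^t(1+2\log\Hc)$, so the bound is $O(\Hc\log\Hc)$. Theorem \ref{thm:main} follows. \qed

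\section{The leading constant}\label{sec:constant}
The logarithmic map in \cite[Section 5]{AVW} has the $N$ coordinates $2\log|\sigma_n(\cdot)|$, whereas the regulator of the totally real field $k$ is formed with $\log|\sigma_n(\cdot)|$. A period parallelepiped for the image of $\Oc_k^\times$ under that map thus has $(N-1)$-volume $2^{N-1}\sqrt NR_k$. The proof of \cite[Lemma 5.2]{AVW} uses the value $\sqrt NR_k$. After this adjustment the constant in \cite{AVW} becomes \eqref{def:AK}, and the error term is unaffected.

Here is a check that involves no lattice point counting. Let $K=\IQ(e^{2\pi i/5})$ and $k=\IQ(\sqrt5)$. Then $h_K=h_k=1$, $R_K=2R_k$, $\Delta_K=125$, and the only prime dividing $\dis$ has norm $5$. For $\alpha\in\Sc_K$ we have $\alpha\Oc_K=\fB/\overline{\fB}$ with a unique integral ideal $\fB$ coprime to $\overline{\fB}$, and $H(\alpha)^4=\|\fB\|$. Each such $\fB$ has a generator $\beta$, and by Kronecker's theorem it arises from exactly ten $\alpha$, namely the products of $\psi(\beta)$ with the roots of unity in $K$. Every integral ideal is uniquely a product of such a $\fB$ and a member of $\Gc^+$. Hence, for $s>1$,
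\[
\sum_{\alpha\in\Sc_K}H(\alpha)^{-4s}=\frac{10\,\zeta_K(s)}{(1+5^{-s})\zeta_k(2s)}.
\]
By the class number formula, the right-hand side has residue
\[
(2\pi)^2\cdot\frac53\cdot\frac{R_k}{\zeta_k(2)\sqrt{125}}
\]
at $s=1$. This must be the coefficient of $\Hc^4$ in the asymptotic formula for $\Ic=[0,2\pi)^2$. It equals $(2\pi)^2A_K$ with $A_K$ as in \eqref{def:AK}, including the factor $2^{N-1}=2$.

\end{document}
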